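\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\kk}{\Bbbk}
\newcommand{\lab}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Gh}{\mathrm{Gh}^2}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Gram determinants and decomposition numbers\\ for the ghost algebra and the label algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ghost algebra and its generalisation, the label algebra, are obtained from the Temperley-Lieb algebra by letting labelled strings end on two boundaries. We give a closed product formula for the Gram determinant of every standard module of these algebras, and deduce exactly when they are semisimple. For the ghost algebra, and for every label algebra with at least two labels, we then find the dimensions of all simple modules and all decomposition numbers, outside an explicit set of parameters of codimension at least two. The results hold over any field and include roots of unity. The decomposition numbers can grow exponentially with the number of nodes.
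\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}
The ghost algebra $\Gh_n$ was introduced by Nurcombe \cite{Ghost} to describe loop models on a strip in which any number of strings, odd or even, may end on each boundary. It depends on a loop parameter $\beta$ and eight boundary parameters. In \cite{Pres}, it was identified with a two-label case of the \textit{label algebra} $\lab_n(X)$, whose boundary parameters form three arbitrary matrices $A$, $D$ and $\Gamma$ indexed by a label set $X$. Presentations for both algebras were found there, as a step towards their representation theory.

The basic questions of that theory are when the algebra is semisimple and, when it is not, what its simple modules are and how often they occur in the standard modules. Over $\mathbb{C}$, the answers are well known for the Temperley-Lieb (TL) algebra \cite{Westbury,RSA} and the blob algebra \cite{MartinSaleur,MartinWoodcock}. With two boundaries, the closest results concern diagrams with an even number of unlabelled strings on each boundary. In that setting, de Gier and Nichols \cite{dGN} computed the Gram determinant of the $2^n$-dimensional module of the two-boundary TL algebra. King, Martin and Parker \cite{KMP} found the Gram determinants and blocks of its finite-dimensional quotient, the symplectic blob algebra, and an algorithm for the decomposition numbers of that quotient was conjectured in \cite{Orientifold}. The ghost algebra is known to be cellular \cite[App.~C]{Ghost}. According to \cite{Pres}, some consequences of this are developed in the thesis \cite{Thesis}, which we have not been able to consult. We know of no earlier determinant formula, semisimplicity criterion or decomposition matrix for the ghost or label algebras with general $n$.

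In this paper we prove the following.
\begin{itemize}
\item The Gram determinant of every standard module of $\lab_n(X)$ factorises explicitly (Theorem \ref{thm:det}). However large $X$ is, the three matrices enter only through $\det A$, $\det D$, three traces, and the characteristic polynomial of $A^{-1}\Gamma D^{-1}\Gamma\tp$.
\item The algebra is semisimple if and only if an explicit list of scalars are all nonzero (Theorem \ref{thm:ss}). There is no restriction on the field or on the parameters.
\item If one boundary is \textit{regular}, in the sense of Section \ref{ss:params}, then the characters of all simple modules are given by explicit rational functions. Theorem \ref{thm:simple} does this whenever the matrix of the other boundary is invertible, and Theorem \ref{thm:singular} does it when that matrix is singular and satisfies a generic condition.
\end{itemize}
For $|X|\geq2$, the last two theorems determine the whole decomposition matrix outside a set of codimension at least two (Corollary \ref{cor:codim}). We do not determine the decomposition numbers on that set, which contains the parameters for which neither boundary is regular.

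Our strategy is to apply a Jones--Wenzl-type projector at the bottom boundary. What survives of a standard module is a tensor algebra on the labels, on which adding and removing a string at the top boundary satisfy one quadratic relation. This relation lets us follow a single operator as the number of strings grows. Its eigenvalues give the determinants, and its Jordan blocks give the simple modules. The projectors are those of the blob algebra \cite{MartinSaleur}, built by Wenzl's recursion \cite{Wenzl}, and their use to split a Gram matrix along walks is standard. A quadratic relation of the same shape was derived from Wenzl's recursion by Habbestad and Neshveyev \cite[\S1]{HN}, for TL subproduct systems. In their setting the loop parameter is determined by the bilinear form and the inner product is positive definite. Here the two are independent, and the degenerate cases are the object of study.

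The paper is organised as follows. Section \ref{s:defs} defines the algebras, their standard modules and the scalars in our formulae. Section \ref{s:proj} introduces the projectors, and Section \ref{s:ops} establishes the quadratic relation. Gram determinants and semisimplicity are treated in Section \ref{s:det}, and simple modules in Section \ref{s:simple}. In Section \ref{s:ghost} we specialise to the ghost algebra. Some elementary identities are proven in Appendix \ref{app:ids}.

\subsection*{Conventions}
All algebras are over a field $\kk$, and the parameters are elements of $\kk$ unless stated otherwise. The label set $X$ is finite and nonempty, and $x=|X|$. We write $\kk X$ for the space of column vectors indexed by $X$, and identify scalars with scalar operators.

\section{Algebra definitions}\label{s:defs}
In this section, we recall the label algebra from \cite{Pres}, construct its standard modules, and fix notation for its parameters.

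\subsection{Label algebra and ghost algebra}
An $(m,n)$\textit{-diagram} is a rectangle with $m$ nodes on the left and $n$ on the right, containing non-crossing strings, considered up to isotopy. Each node is the endpoint of exactly one string, which joins it to another node or to the top or bottom boundary. Every endpoint on a boundary carries a label from $X$. A string is a \textit{throughline} if it joins nodes on opposite sides, a \textit{link} if it joins nodes on the same side, and a \textit{boundary link} otherwise.

Let $\lab(m,n)$ be the vector space with the $(m,n)$-diagrams as a basis. Fix $\beta\in\kk$ and $X\times X$ matrices $A$, $D$, $\Gamma$. The product $\lab(l,m)\times\lab(m,n)\to\lab(l,n)$ is concatenation, after which each string that no longer meets a node is replaced by a factor:
\begin{itemize}
\item $\beta$ for a loop;
\item $A_{ab}$ for an arc on the top boundary, with left label $a$ and right label $b$;
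\item $D_{ab}$ for an arc on the bottom boundary, with left label $a$ and right label $b$;
\item $\Gamma_{ab}$ for an arc with label $a$ on the top boundary and $b$ on the bottom boundary.
\end{itemize}
This product is associative, since the factors do not depend on the order of concatenation. The \textit{label algebra} is $\lab_n(X)=\lab(n,n)$. By \cite[\S2.2]{Pres}, the \textit{ghost algebra} $\Gh_n$ is the case $X=\{0,1\}$ with
\begin{align}\label{eq:ghostparams}
A=\begin{pmatrix}\alpha_3&\alpha_2\\ \alpha_1&\alpha_3\end{pmatrix},\qquad
D=\begin{pmatrix}\delta_3&\delta_2\\ \delta_1&\delta_3\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\gamma_3&\gamma_{12}\\ \gamma_{12}&\gamma_3\end{pmatrix}.
\end{align}
Reflection about a horizontal line is an isomorphism between the label algebras with parameters $(A,D,\Gamma)$ and $(D,A,\Gamma\tp)$. Every result below therefore also holds with the two boundaries exchanged.

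\subsection{Standard modules}
For $d\geq0$, the \textit{standard module} $\W^d_n$ is the quotient of $\lab(n,d)$ by the span of the diagrams with fewer than $d$ throughlines. It has a basis of \textit{link states}, namely the $(n,d)$-diagrams with $d$ throughlines. Put $w^d_n=\dim\W^d_n$, which is positive exactly when $d\leq n$. Each element of $\lab(m,n)$ defines a map $\W^d_n\to\W^d_m$.

Write $u^*$ for the reflection of a diagram $u$ about a vertical line, each endpoint keeping its label. For link states $u$ and $v$, let $\langle u^*,v\rangle$ be the coefficient of the identity in $u^*v\in\lab(d,d)$. These numbers form the \textit{Gram matrix} $G^d_n$, which need not be symmetric. Let
\begin{align}
\R^d_n=\{v\in\W^d_n:\langle u^*,v\rangle=0\text{ for all link states }u\},\qquad \I^d_n=\W^d_n/\R^d_n.
\end{align}
Each element of $\lab(m,n)$ maps $\R^d_n$ into $\R^d_m$.

Every $(n,n)$-diagram is $uv^*$ for a unique pair of link states with the same number of throughlines, and multiplication never increases this number. Hence $\lab_n(X)$ is standardly based in the sense of Du and Rui \cite{DuRui}, that is, cellular \cite{GL} except for the anti-involution. We use the following result from \cite[\S2.4]{DuRui}. The nonzero modules $\I^d_n$, $0\leq d\leq n$, are absolutely simple and pairwise non-isomorphic, and every simple module is one of them. If $\I^d_n\neq0$, then $\R^d_n$ is the unique maximal submodule of $\W^d_n$. Since $\dim\lab_n(X)=\sum_d(w^d_n)^2$, it follows that
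\begin{align}\label{eq:sscrit}
\lab_n(X)\text{ is semisimple}\iff \det G^d_n\neq0\text{ for all }0\leq d\leq n.
\end{align}
The \textit{decomposition numbers} are the composition multiplicities $[\W^d_n:\I^e_n]$.

\subsection{Parameters}\label{ss:params}
When $A$, respectively $D$, is invertible, put
\begin{align}
\tau=\tr(A^{-1}A\tp)=\sum_{a,b}(A^{-1})_{ab}A_{ab},\qquad \sigma=\tr(D^{-1}D\tp).
\end{align}
Let $[r]$, $\mu_r$ and $\nu_r$, for $r\in\mathbb Z$, be the solutions of $y_{r+1}=\beta y_r-y_{r-1}$ with
\begin{align}
[0]=0,\quad[1]=1,\qquad \mu_{-1}=\tau,\quad\mu_0=1,\qquad\nu_{-1}=\sigma,\quad\nu_0=1,
\end{align}
and let $s_r=\nu_{r+1}-\tau\nu_r$. In the customary parametrisation $\beta=q+q^{-1}$, $\tau=[\omega_1-1]/[\omega_1]$, $\sigma=[\omega_2-1]/[\omega_2]$, which we do not need, these are
\begin{align*}
\mu_r=\frac{[\omega_1+r]}{[\omega_1]},\qquad \nu_r=\frac{[\omega_2+r]}{[\omega_2]},\qquad s_r=\frac{[\omega_1+\omega_2+r]}{[\omega_1][\omega_2]}.
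\end{align*}
For a given $n$, we call the top boundary \textit{regular} if $A$ is invertible and $\mu_1,\dots,\mu_{n-1}$ are nonzero. Likewise, the bottom boundary is regular if $D$ is invertible and $\nu_1,\dots,\nu_{n-1}$ are nonzero. Regularity does not prevent $q$ from being a root of unity.

The matrix $\Gamma$ affects only the case $d=0$. Whenever the inverses exist, put
\begin{align}
Z_d=\begin{cases}\Gamma D^{-1}\Gamma\tp,&d=0,\\0,&d\geq1,\end{cases}\qquad K_d=A^{-1}Z_d,\qquad \kappa_d=\tr(A^{-1}Z_d\tp),
\end{align}
and define $\zeta^d_m$, for $m\geq1$, by
\begin{align}\label{eq:zeta}
\zeta^d_{2r}=[r]\,s_{d+r-1}+\kappa_d,\qquad \zeta^d_{2r+1}=\det(\mu_r\nu_r-K_d).
\end{align}
Finally, we use the integer power series
\begin{align}
\chi(t)=\sum_{l\geq1}\chi_lt^l=\frac{t(x-t)}{1-xt},\qquad \chi_1=x,\qquad\chi_l=x^l-x^{l-2}\quad(l\geq2).
\end{align}

\section{Boundary projectors}\label{s:proj}
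In this section, we split the Gram matrix into blocks indexed by walks on a graph. Here and in Section \ref{s:ops}, we fix $n$ and $d$, assume that the bottom boundary is regular, and consider only diagrams with at most $n$ nodes on each side. We put $\lambda_j=\nu_{j-1}/\nu_j$ for $1\leq j\leq n-1$.

Number the nodes from the bottom. We use three kinds of diagram, each with any number of throughlines:
\begin{align*}
C_i=\;\begin{tikzpicture}[baseline={([yshift=-1mm]current bounding box.center)},scale=0.4]
\draw[dotted] (0,0)--(3,0) (0,5)--(3,5);
\draw[very thick] (0,0)--(0,5) (3,0)--(3,5);
\draw (0,1)--(3,1) (0,4)--(3,4);
\draw (0,3) arc (90:-90:0.5);
\node at (0,2) [anchor=east] {\scriptsize $i$};
\end{tikzpicture}\;,\qquad
B_a=\;\begin{tikzpicture}[baseline={([yshift=-1mm]current bounding box.center)},scale=0.4]
\draw[dotted] (0,0)--(3,0) (0,5)--(3,5);
\draw[very thick] (0,0)--(0,5) (3,0)--(3,5);
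\draw (0,2)--(3,2) (0,3)--(3,3) (0,4)--(3,4);
\draw (0,1) arc (90:0:1);
\node at (1,0) [anchor=north] {\scriptsize $a$};
\node at (1,5) [anchor=south] {\scriptsize $\phantom{a}$};
\end{tikzpicture}\;,\qquad
T_a=\;\begin{tikzpicture}[baseline={([yshift=-1mm]current bounding box.center)},scale=0.4]
\draw[dotted] (0,0)--(3,0) (0,5)--(3,5);
\draw[very thick] (0,0)--(0,5) (3,0)--(3,5);
\draw (0,1)--(3,1) (0,2)--(3,2) (0,3)--(3,3);
\draw (0,4) arc (-90:0:1);
\node at (1,5) [anchor=south] {\scriptsize $a$};
\node at (1,0) [anchor=north] {\scriptsize $\phantom{a}$};
\end{tikzpicture}\;.
\end{align*}
That is, $C_i$ links nodes $i$ and $i+1$ on the left, $B_a$ joins the lowest left node to the bottom boundary with label $a$, and $T_a$ joins the highest left node to the top boundary with label $a$. Let
\begin{align}
Q=\sum_{a,b}(D^{-1})_{ab}B_aB_b^*.
\end{align}
From $B_a^*B_b=D_{ab}$, $C_1^*B_a=B_a^*$ and $B_b^*C_1=B_b$, we get $QB_a=B_a$, $B_a^*Q=B_a^*$ and $C_1^*QC_1=\sigma$. On any number of strings that is at least $j$, define $p_j$ by
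\begin{align}\label{eq:wenzl}
p_0=1,\qquad p_1=1-Q,\qquad p_{j+1}=p_j-\lambda_j\,p_jC_jC_j^*p_j\quad(j\geq1).
\end{align}
Then $p_j$ involves only the lowest $j$ strings, and $1-p_j$ is a linear combination of nonempty words in $Q$ and the $C_iC_i^*$ with $i<j$.

\begin{lemma}\label{lem:proj}
For $j\geq1$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $p_jB_a=0$ and $B_a^*p_j=0$ for all $a$, while $p_jC_i=0$ and $C_i^*p_j=0$ for $i<j$.
\item $p_ip_j=p_jp_i=p_j$ for $i\leq j$.
\item $C_j^*p_jC_j=\lambda_j^{-1}p_{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) follows from (i) and the form of $1-p_i$. For $j=1$, (i) is clear, and (iii) says that $\beta-\sigma=\nu_1$. Assume the lemma holds for $j$. The only new cases of (i) for $j+1$ are
\begin{align*}
p_{j+1}C_j=p_jC_j-p_jC_jp_{j-1}=0
\end{align*}
and its mirror image, where we used (iii) and $C_jp_{j-1}=p_{j-1}C_j$. Since $p_j$ commutes with $C_{j+1}$ and $C_{j+1}^*$, and $C_{j+1}^*C_j=C_j^*C_{j+1}=1$, we also have $C_{j+1}^*p_{j+1}C_{j+1}=(\beta-\lambda_j)p_j=\lambda_{j+1}^{-1}p_j$.
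\end{proof}

Let $\W(i,j)=p_j\W^d_{i+j}$. Call a link state \textit{$j$-reduced} if no link joins two adjacent nodes among its lowest $j$ nodes and, if $j\geq1$, its lowest node is not joined to the bottom boundary. For $j\geq1$, the other link states span the sum of the images of the $B_a$ and the $C_l$ with $l<j$. This sum lies in $\ker p_j$ by Lemma \ref{lem:proj}(i), and it contains the image of $1-p_j$, so it equals $\ker p_j$. Hence the vectors $p_jv$, with $v$ $j$-reduced, form a basis of $\W(i,j)$. Let $G(i,j)$ be the matrix with entries $\langle u^*,p_jv\rangle$, for $j$-reduced $u$ and $v$. In particular, $G(n,0)=G^d_n$.

\begin{lemma}\label{lem:split}
Let $i\geq1$. Then $\W(i,j)$ is the direct sum of $\W(i-1,j+1)$ and
\begin{align*}
p_jC_j\W(i-1,j-1)\quad\text{if }j\geq1,\qquad\qquad\bigoplus_{a\in X}B_a\W(i-1,0)\quad\text{if }j=0,
\end{align*}
and the maps $p_jC_j$ and $B_a$ are injective on these spaces. Unitriangular row and column operations transform $G(i,j)$ into
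\begin{align*}
G(i-1,j+1)\oplus\lambda_j^{-1}G(i-1,j-1)\quad\text{if }j\geq1,\qquad G(i-1,1)\oplus\big(D\otimes G(i-1,0)\big)\quad\text{if }j=0.
\end{align*}
\end{lemma}
\begin{proof}
Let $j\geq1$. A $j$-reduced state is either $(j+1)$-reduced, or equal to $C_jv'$ for a unique $(j-1)$-reduced state $v'$, and every such $v'$ occurs. For $v$ of the first kind, \eqref{eq:wenzl} shows that $p_{j+1}v-p_jv$ lies in the image of $p_jC_j=p_jC_jp_{j-1}$. This image is spanned by the basis vectors $p_jC_jv'$. Thus replacing each such $p_jv$ by $p_{j+1}v$ is a unitriangular change of basis. Make the mirror image change on the rows. The off-diagonal blocks then vanish by Lemma \ref{lem:proj}(i), and the second diagonal block is given by Lemma \ref{lem:proj}(iii). For $j=0$, argue in the same way with the states $B_av'$, using $B_a^*B_b=D_{ab}$.
\end{proof}

Put $F_m=\W(0,d+m)$, which is zero for $m<0$. A $(d+m)$-reduced state on $d+m$ nodes has no links, since the presence of a link forces a link between adjacent nodes. It then has no bottom boundary links either, since the lowest node would carry one. It therefore consists of $m$ top boundary links above $d$ throughlines, and $\dim F_m=x^m$.

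Consider the graph with vertices $0,1,2,\dots$, an edge between each $j$ and $j+1$, and $x$ loops at $0$. Let $N_l(j)$ be the number of walks of length $l$ from $0$ to $j$. Iterating Lemma \ref{lem:split} expresses $\W^d_l$ as a direct sum of $N_l(j)$ copies of $F_{j-d}$, over all $j$. With $z=t/(1+t^2)$, we have
\begin{align}\label{eq:gf}
\sum_{l\geq0}N_l(j)z^l=\frac{(1+t^2)\,t^j}{1-xt},\qquad\qquad\sum_{l\geq0}w^d_lz^l=\frac{(1+t^2)\,t^d}{(1-xt)^2}.
\end{align}
Indeed, the series $y_j$ on the right of the first formula satisfy the equations $y_0=1+z(xy_0+y_1)$ and $y_j=z(y_{j-1}+y_{j+1})$, which determine the walk counts. The second formula follows on multiplying by $x^{j-d}$ and summing over $j\geq d$. It holds for all parameters, since $w^d_l$ does not depend on them.

\section{Creation and annihilation operators}\label{s:ops}
In this section, we study the blocks $G(0,d+m)$ through the operators that add or remove a top boundary link.

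As $T_a$ and $T_a^*$ commute with the projectors on the strings below them, we can define
\begin{align}
\phi_a=p_{d+m+1}T_a:F_m\to F_{m+1},\qquad \psi_a=T_a^*:F_m\to F_{m-1},
\end{align}
with $\psi_a=0$ on $F_0$. Let $\Omega$ be the identity diagram, which spans $F_0$. The basis of $F_m$ found in Section \ref{s:proj} consists of the vectors $\phi_{a_1}\cdots\phi_{a_m}\Omega$, and the entries of $G(0,d+m)$ are the coefficients of $\Omega$ in
\begin{align}\label{eq:gramentry}
\psi_{b_m}\cdots\psi_{b_1}\phi_{a_1}\cdots\phi_{a_m}\Omega.
\end{align}

\begin{proposition}\label{prop:rel}
On $F_0$, we have $\psi_b\phi_a=(A-Z_d)_{ba}$. On $F_m$, for $1\leq m<n-d$, we have
\begin{align}\label{eq:rel}
\psi_b\phi_a=A_{ba}-\lambda_{d+m}\,\phi_b\psi_a.
\end{align}
\end{proposition}
\begin{proof}
Let $j=d+m$, and first suppose $j\geq1$. On $j+1$ nodes, $C_j$ links the highest two, so $T_b^*C_j=T_b$ and $C_j^*T_a=T_a^*$. Also $T_b^*T_a=A_{ba}$. Hence \eqref{eq:wenzl} gives
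\begin{align*}
T_b^*p_{j+1}T_a=A_{ba}\,p_j-\lambda_j\,p_jT_bT_a^*p_j.
\end{align*}
This proves \eqref{eq:rel}, and the claim on $F_0$ for $d\geq1$. If $j=0$, there is only one node in the middle, so $T_b^*B_c=B_c^*T_b=\Gamma_{bc}$, and $T_b^*(1-Q)T_a=(A-\Gamma D^{-1}\Gamma\tp)_{ba}$.
\end{proof}

Let $H_m=F_m/(F_m\cap\R^d_{d+m})$. By \eqref{eq:gramentry}, this is the quotient of $F_m$ by the vectors killed by every word of length $m$ in the $\psi_a$. Its dimension is $h_m=\rank G(0,d+m)$. The operators $\phi_a$ and $\psi_a$ descend to these quotients, since diagrams preserve the radicals.

For the rest of this section, $V$ stands for either $F$ or $H$. Define
\begin{align*}
\Phi_m&:\kk X\otimes V_{m-1}\to V_m,&a\otimes v&\mapsto\phi_av,&
\Psi_m&:V_m\to\kk X\otimes V_{m-1},&v&\mapsto\textstyle\sum_bb\otimes\psi_bv,\\
\Psi'_m&:\kk X\otimes V_{m-1}\to V_{m-2},&a\otimes v&\mapsto\psi_av,&
\Phi'_m&:V_{m-2}\to\kk X\otimes V_{m-1},&v&\mapsto\textstyle\sum_bb\otimes\phi_bv.
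\end{align*}
For $V=F$, the map $\Phi_m$ is bijective, and is the identity matrix in our bases. For $V=H$, the map $\Phi_m$ is surjective and $\Psi_m$ is injective, so $h_m=\rank(\Psi_m\Phi_m)$. Writing $A$ for $A\otimes1$, Proposition \ref{prop:rel} says that
\begin{align}\label{eq:PsiPhi}
\Psi_1\Phi_1=A-Z_d,\qquad \Psi_m\Phi_m=A-\lambda_{d+m-1}\Phi'_m\Psi'_m\quad(m\geq2).
\end{align}

Now suppose $A$ is invertible. For $m\geq1$, define operators on $\kk X\otimes V_{m-1}$ and on $V_m$ by
\begin{align}
M_m=\nu_{d+m-1}A^{-1}\Psi_m\Phi_m,\qquad Y_m=\nu_{d+m-1}\Phi_mA^{-1}\Psi_m=\nu_{d+m-1}\sum_{a,b}(A^{-1})_{ab}\phi_a\psi_b.
\end{align}
Let $Y_0$ be the scalar $\kappa_d$, acting on $V_0$.

\begin{lemma}\label{lem:step}
We have $M_1=\nu_d-K_d$. For $m\geq2$,
\begin{align}
M_m&=\nu_{d+m-1}-\nu_{d+m-2}\,(A^{-1}\Phi'_m)\,\Psi'_m,\label{eq:uv}\\
s_{d+m-2}+Y_{m-2}&=\nu_{d+m-1}-\nu_{d+m-2}\,\Psi'_m\,(A^{-1}\Phi'_m).\label{eq:vu}
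\end{align}
In particular, these two operators have the same Jordan blocks at every eigenvalue other than $\nu_{d+m-1}$.
\end{lemma}
\begin{proof}
The formulae for $M_m$ follow from \eqref{eq:PsiPhi}, noting that $\nu_dK_d=K_d$ and $\nu_d\kappa_d=\kappa_d$. By Proposition \ref{prop:rel},
\begin{align*}
\Psi'_mA^{-1}\Phi'_m=\sum_{a,b}(A^{-1})_{ab}\psi_a\phi_b=\tau-\nu_{d+m-2}^{-1}Y_{m-2},
\end{align*}
which gives \eqref{eq:vu}. For the last claim, recall that for linear maps $f$ and $g$ in opposite directions, $f$ intertwines $gf$ with $fg$, and restricts to a bijection between their generalised eigenspaces for each nonzero eigenvalue.
\end{proof}

\section{Gram determinants}\label{s:det}
In this section, we compute the Gram determinants, and deduce the semisimplicity criterion.

\begin{theorem}\label{thm:det}
Let $A$ and $D$ be invertible, and $0\leq d\leq n$. With $\zeta^d_m$ as in \eqref{eq:zeta},
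\begin{align}\label{eq:det}
\det G^d_n=\prod_{m=1}^{n-d}\Bigg((\det A\,\det D)^{x^{m-1}}\;\zeta^d_m\prod_{r=1}^{\lfloor m/2\rfloor-1}(\mu_r\nu_r)^{\chi_{m-2r}}\Bigg)^{w^{d+m}_n}.
\end{align}
\end{theorem}
\begin{proof}
All exponents are non-negative, so both sides are integer polynomials in the parameters, $(\det A)^{-1}$ and $(\det D)^{-1}$. We may therefore take the parameters to be indeterminates over $\mathbb Q$, so that the bottom boundary is regular for every $n$. We use the symbol $\log$ to write the multiplicative group of the resulting field additively.

\vspace{2mm}
\noindent\textbf{Step 1: the blocks.} Take $V=F$, so that $Y_m$ is conjugate to $M_m$. By Lemma \ref{lem:step} and a dimension count, the eigenvalues of $Y_m$, for $m\geq2$, are those of $s_{d+m-2}+Y_{m-2}$, together with $\chi_m$ copies of $\nu_{d+m-1}$. By \eqref{eq:id1} and \eqref{eq:id2}, an eigenvalue $\nu_{d+l-1}$ of $Y_l$ becomes the eigenvalue $\mu_r\nu_{d+l+r-1}$ of $Y_{l+2r}$. Similarly, $Y_0$ gives rise to the eigenvalue $\zeta^d_{2r}$ of $Y_{2r}$, and the eigenvalues of $Y_1$ give rise to those of $\mu_r\nu_{d+r}-K_d$ in $Y_{2r+1}$. Put
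\begin{align*}
\theta_{2r}=\zeta^d_{2r},\qquad\theta_{2r+1}=(\mu_r\nu_r)^{-x}\zeta^d_{2r+1},
\end{align*}
noting that $\theta_{2r+1}=1$ if $d\geq1$. Then
\begin{align*}
\det Y_m=\theta_m\prod_{\substack{l\geq1,\ r\geq0\\ l+2r=m}}(\mu_r\nu_{d+l+r-1})^{\chi_l}.
\end{align*}
Let $g_m=\det G(0,d+m)$. By \eqref{eq:gramentry}, $G(0,d+m)=(1\otimes G(0,d+m-1))\Psi_m\Phi_m$. Hence $g_0=1$ and
\begin{align*}
g_m=g_{m-1}^x\,(\det A)^{x^{m-1}}\,\nu_{d+m-1}^{-x^m}\det Y_m.
\end{align*}
It follows that
\begin{align}\label{eq:part1}
(1-xt)\sum_{m}t^m\log g_m=\frac{t\log\det A}{1-xt}+\sum_{m\geq1}t^m\log\theta_m+\chi(t)\sum_{r\geq1}t^{2r}\log\mu_r+\sum_{j\geq1}u_j\log\nu_j.
\end{align}
Here $u_j=0$ for $j\leq d$, while for $j>d$, with $m=j-d+1$,
\begin{align}\label{eq:uj}
u_j=\sum_{l=1}^m\chi_lt^{2m-l}-x^mt^m=-(1-xt)\sum_{l=0}^{m-2}x^lt^{2m-2-l}.
\end{align}

\noindent\textbf{Step 2: the walks.} Iterating Lemma \ref{lem:split} gives
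\begin{align}\label{eq:walkdet}
\log\det G^d_n=\sum_{j\geq d}N_n(j)\log g_{j-d}+\epsilon_n(0)\log\det D+\sum_{j\geq1}\big(\epsilon_n(j)-\epsilon_n(j+1)\big)\log\nu_j,
\end{align}
where
\begin{align*}
\epsilon_n(0)=\sum_{i=1}^nN_{n-i}(0)\dim\W(i-1,0),\qquad\epsilon_n(j)=\sum_{i=1}^nN_{n-i}(j)\dim\W(i-1,j-1)\quad(j\geq1).
\end{align*}
Define the \textit{transform} of a sequence $(y_n)$ to be $(1-xt)^2(1+t^2)^{-1}t^{-d}\sum_ny_nz^n$. By \eqref{eq:gf}, the transform of $(w_n^{d+m})$ is $t^m$, and that of the first sum in \eqref{eq:walkdet} is \eqref{eq:part1}.

Let $\mathcal D_j=\sum_i\dim\W(i,j)z^i$ for $j\geq0$, and $\mathcal D_{-1}=x\mathcal D_0$. The series $\mathcal D_0$ is given by \eqref{eq:gf}, so the transform of $(\epsilon_n(0))$ is $(1-xt)t^{-d}z\mathcal D_0=t/(1-xt)$. For $j\geq1$, the transform of $(\epsilon_n(j)-\epsilon_n(j+1))$ is
\begin{align*}
(1-xt)\,t^{j-d}f_j,\qquad\text{where}\quad f_j=z(\mathcal D_{j-1}-t\mathcal D_j).
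\end{align*}
Lemma \ref{lem:split} gives $\mathcal D_j=\dim F_{j-d}+z(\mathcal D_{j+1}+\mathcal D_{j-1})$ for $j\geq0$, which can be rewritten as
\begin{align*}
f_{j+1}=t\,(f_j+\dim F_{j-d}).
\end{align*}
Since $f_0=z(x-t)\mathcal D_0=t^d\chi(t)/(1-xt)$, we obtain
\begin{align*}
f_j=\frac{t^{j+d}\chi(t)}{1-xt}+\sum_{l=0}^{j-d-1}x^lt^{j-d-l}.
\end{align*}
Comparing with \eqref{eq:uj}, we find $(1-xt)t^{j-d}f_j=t^{2j}\chi(t)-u_j$. The $u_j$ thus cancel, and the transform of $(\log\det G^d_n)$ is
\begin{align*}
\frac{t\log(\det A\det D)}{1-xt}+\sum_{m\geq1}t^m\log\theta_m+\chi(t)\sum_{r\geq1}t^{2r}\log(\mu_r\nu_r).
\end{align*}
The term $\chi_1t$ of $\chi(t)$ converts each $\theta_{2r+1}$ into $\zeta^d_{2r+1}$. The coefficient of $t^m$ is then the logarithm of the bracket in \eqref{eq:det}, as required.
\end{proof}

For example, take one label, with $A=\alpha$, $D=\delta$ and $\Gamma=\gamma$. Then $\tau=\sigma=1$ and $K_0=\kappa_0=\gamma^2/(\alpha\delta)$, and the theorem gives
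\begin{align*}
\det G^0_2=\det\begin{pmatrix}\beta&\alpha&\gamma&\delta\\ \alpha&\alpha^2&\alpha\gamma&\gamma^2\\ \gamma&\alpha\gamma&\alpha\delta&\gamma\delta\\ \delta&\gamma^2&\gamma\delta&\delta^2\end{pmatrix}=(\alpha\delta-\gamma^2)^2\big((\beta-2)\alpha\delta+\gamma^2\big).
\end{align*}

\begin{theorem}\label{thm:ss}
For $n\geq2$, the algebra $\lab_n(X)$ is semisimple if and only if $A$ and $D$ are invertible and all of the following are nonzero:
\begin{align*}
&[r],&&2\leq2r\leq n-1,\\
&\mu_r\text{ and }\nu_r,&&2\leq2r\leq n-2,\\
&s_r,&&1\leq r\leq n-2,\\
&[r]\,s_{r-1}+\kappa_0,&&2\leq2r\leq n,\\
&\det(\mu_r\nu_r-K_0),&&0\leq2r\leq n-1.
\end{align*}
The algebra $\lab_1(X)$ is semisimple if and only if $\left(\begin{smallmatrix}A&\Gamma\\ \Gamma\tp&D\end{smallmatrix}\right)$ is invertible.
\end{theorem}
\begin{proof}
We apply \eqref{eq:sscrit}. The last matrix is $G^0_1$, which settles $n=1$. For $n\geq2$, we have $G^{n-1}_n=A\oplus D$, so $A$ and $D$ must be invertible. Assume they are. Every $w^{d+m}_n$ in \eqref{eq:det} is positive. For $d\geq1$ and $d+m\leq n$, the factors $\zeta^d_m$ are $[r]s_{d+r-1}$ with $m=2r$, and $(\mu_r\nu_r)^x$ with $m=2r+1$. These give the first three lines. The factors $\zeta^0_m$ give the last two. Each remaining factor $\mu_r\nu_r$ has $2r\leq n-2$, so is already listed.
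\end{proof}

\section{Simple modules}\label{s:simple}
In this section, we find the characters of the simple modules. We assume throughout that the bottom boundary is regular, and take $V=H$ in Section \ref{s:ops}. Put
\begin{align}
P_d(t)=\sum_mP_{d,m}t^m=(1-xt)\sum_{m\geq0}h_mt^m.
\end{align}
This series, and every formula for it below, is understood modulo $t^{n-d+1}$.

\begin{proposition}\label{prop:char}
Each $\I^d_n$, $0\leq d\leq n$, is nonzero. In the Grothendieck group of $\lab_n(X)$,
\begin{align}\label{eq:char}
[\I^d_n]=\sum_{m=0}^{n-d}P_{d,m}\,[\W^{d+m}_n].
\end{align}
Hence $\dim\I^d_n=\sum_mP_{d,m}w^{d+m}_n$, and the decomposition matrix is the inverse of the unitriangular matrix $(P_{d,e-d})_{0\leq d,e\leq n}$.
\end{proposition}
\begin{proof}
Let $l\leq n$. Taking ranks in Lemma \ref{lem:split}, and using \eqref{eq:gf}, gives
\begin{align}\label{eq:dims}
\dim\I^d_l=\sum_jN_l(j)h_{j-d}=\sum_mP_{d,m}w^{d+m}_l.
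\end{align}
Some $B_a^*B_b=D_{ab}$ is nonzero, so there are $\pi\in\lab(l,n)$ and $\iota\in\lab(n,l)$ with $\pi\iota=1$. Then $\varepsilon_l=\iota\pi$ is an idempotent of $\lab_n(X)$, and $\pi$ identifies $\varepsilon_l\W^e_n$ with $\W^e_l$, and $\varepsilon_l\I^e_n$ with $\I^e_l$. The functions $S\mapsto\dim\varepsilon_lS$ are additive on exact sequences. On $\I^e_n$, they take the value $0$ for $l<e$ and $1$ for $l=e$. They therefore separate the elements of the Grothendieck group, and \eqref{eq:char} follows from \eqref{eq:dims}.
\end{proof}

\subsection{Invertible top boundary matrix}
We first need a lemma, which is where having more than one label matters.

\begin{lemma}\label{lem:inj}
Suppose $x\geq2$, $A$ is invertible and $A\neq Z_d$. Then, for $2\leq m\leq n-d$, the map $\Phi'_m$ is injective and $\Psi'_m$ is surjective.
\end{lemma}
\begin{proof}
By \eqref{eq:PsiPhi}, $h_1\geq1=h_0$ and $h_l\geq xh_{l-1}-h_{l-2}$ for $l\geq2$. Hence the $h_l$ are non-decreasing, and every $H_l$ is nonzero.

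Suppose a nonzero $v\in H_{m-2}$ is killed by every $\phi_b$. Let $S$ be the span of the images of $v$ under all words in the $\psi_a$, including the empty word. On $H_l$, for $l\geq1$, \eqref{eq:rel} gives
\begin{align*}
\phi_b\psi_a=\lambda_{d+l}^{-1}(A_{ba}-\psi_b\phi_a).
\end{align*}
By induction on the length of the word, $S$ is therefore stable under every $\phi_b$. Since $v\neq0$, the space $S$ contains $\Omega$, and hence contains $H_{m-1}\neq0$. This is a contradiction, as $S$ lies in degrees at most $m-2$. Thus $\Phi'_m$ is injective.

On the dual spaces $H_l^*$, the transposes of the $\psi_a$ raise degrees and those of the $\phi_a$ lower them. They satisfy \eqref{eq:rel} with $A\tp$ in place of $A$. Words in the raising operators generate each $H_l^*$ from $H_0^*$, and no nonzero element of $H_l^*$ is killed by all words of length $l$ in the lowering operators. The same argument thus shows that the transpose of $\Psi'_m$ is injective.
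\end{proof}

Suppose $A$ is invertible. Let $k$ be the least positive integer with $\mu_k=0$, and let $\ell=\ell_d$ be the least $r$ with $1\leq r\leq k$ and $\zeta^d_{2r}=0$. Each is $\infty$ if no such integer exists, and we set $t^\infty=0$. Also put
\begin{align}
\rho_{-1}=x,\qquad\rho_r=\rank\prod_{i=0}^r(\mu_i\nu_i-K_0)\quad(r\geq0).
\end{align}

\begin{theorem}\label{thm:simple}
Suppose the bottom boundary is regular and $A$ is invertible. For $d\geq1$,
\begin{align}\label{eq:Pd}
P_d(t)=\frac{1-t^{2\ell}}{1+t^{2k}\chi(t)}.
\end{align}
If $K_0$ is the identity matrix, then $P_0(t)=1-xt$. Otherwise,
\begin{align}\label{eq:P0}
P_0(t)=\frac{1-t^{2\ell}+xt^{2k+1}-\sum_{r=0}^k(\rho_{r-1}-\rho_r)\,t^{2r+1}}{1+t^{2k}\chi(t)}.
\end{align}
\end{theorem}
\begin{proof}
If $A=Z_d$, that is, $d=0$ and $K_0=1$, then $H_1=0$. Hence $H_m=0$ for all $m\geq1$, and $P_0=1-xt$. Assume from now on that $A\neq Z_d$.

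Let $n_m=\dim\ker M_m=xh_{m-1}-h_m$, so that $P_d=1-\sum_{m\geq1}n_mt^m$. We compute $n_m$, the number of Jordan blocks of $M_m$ at the eigenvalue $0$. For $l\geq1$, the injection $A^{-1}\Psi_l$ identifies $Y_l$ with the restriction of $M_l$ to its image. Therefore:
\begin{itemize}
\item[($*$)] The Jordan blocks of $Y_l$ are those of $M_l$, except that each block at the eigenvalue $0$ is shortened by one. A block of size one thereby disappears.
\end{itemize}
Fix $m$ with $1\leq m\leq n-d$, and put $\eta_i=-[i]\,s_{d+m-i-1}$, so $\eta_0=0$. By \eqref{eq:id1} and \eqref{eq:id2},
\begin{align}\label{eq:eta}
\eta_{i+1}=\eta_i-s_{d+m-2i-2},\qquad \nu_{d+m-2i-1}-\eta_i=\mu_i\,\nu_{d+m-i-1}.
\end{align}
If $i<k$ and $m-2i\geq2$, then the last product is nonzero, by regularity. Lemma \ref{lem:step} then gives:
\begin{itemize}
\item[($**$)] For $0\leq i<k$ with $m-2i\geq2$, the Jordan blocks of $M_{m-2i}$ at $\eta_i$ have the same sizes as those of $Y_{m-2i-2}$ at $\eta_{i+1}$.
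\end{itemize}
We apply ($**$) and ($*$) alternately, in three cases.

\vspace{2mm}
\noindent\textbf{Case (a): $m=2r$, with $r\leq k$.} After $r$ steps we reach $Y_0=\kappa_d$. This has a block at $\eta_r$, of size one, exactly when $\zeta^d_{2r}=0$. In that event, $\eta_{r-i}=\kappa_d+[i]s_{d+i-1}=\zeta^d_{2i}$ for $1\leq i\leq r$. By ($*$), the block survives to $M_m$ exactly when $\zeta^d_{2i}\neq0$ for all $1\leq i<r$. Hence $n_{2r}=1$ if $r=\ell$, and $n_{2r}=0$ otherwise.

\vspace{2mm}
\noindent\textbf{Case (b): $m=2r+1$, with $r<k$, or with $r=k$ and $d=0$.} After $r$ steps we reach $Y_1$, and then $M_1=\nu_d-K_d$. By \eqref{eq:eta}, the blocks of $M_1$ at $\eta_r$ are those of $K_d$ at $\mu_r\nu_{d+r}$. If $d\geq1$, this scalar is nonzero and $K_d=0$, so $n_m=0$. If $d=0$, then
\begin{align*}
\eta_{r-i}=\eta_r+[i]s_i=\mu_i\nu_i-\mu_r\nu_r,\qquad0\leq i\leq r.
\end{align*}
By ($*$), each block is shortened once for every $i<r$ with $\mu_i\nu_i=\mu_r\nu_r$. The number of blocks of $K_0$ at $\mu_r\nu_r$ that survive this is $\rho_{r-1}-\rho_r$. Hence $n_{2r+1}=\rho_{r-1}-\rho_r$.

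\vspace{2mm}
\noindent\textbf{Case (c): $m\geq2k+1$, and $m\neq2k+1$ if $d=0$.} Here $k<n$, so $\nu_k\neq0=\mu_k$. Thus $\tau\neq\sigma$, which forces $x\geq2$. Let $m'=m-2k$. By \eqref{eq:eta}, $\eta_k=\nu_{d+m'-1}$, which is nonzero. For $1\leq i<k$, Lemma \ref{lem:wall} and regularity give
\begin{align*}
\eta_i=[i]\,\mu_{k-1}\,\nu_{d+m-k-i-1}\neq0.
\end{align*}
No shortening therefore occurs in the first $k$ steps, and $n_m=\dim\ker(M_{m'}-\nu_{d+m'-1})$. If $m'\geq2$, this is $\dim\ker(\Phi'_{m'}\Psi'_{m'})$ by \eqref{eq:uv}. Lemma \ref{lem:inj} then gives
\begin{align}\label{eq:null}
n_m=xh_{m-2k-1}-h_{m-2k-2}.
\end{align}
If $m'=1$, then $d\geq1$ and $M_1=\nu_d$, so \eqref{eq:null} holds with $h_{-1}=0$.

\vspace{2mm}
Multiplying the right side of \eqref{eq:null} by $t^m$ and summing over all $m\geq2k+1$ gives
\begin{align*}
t^{2k+1}(x-t)\sum_mh_mt^m=t^{2k}\chi(t)P_d(t).
\end{align*}
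For $d\geq1$, the three cases thus yield $P_d=1-t^{2\ell}-t^{2k}\chi P_d$, which is \eqref{eq:Pd}. For $d=0$, we must also subtract the terms from case (b), and add back $xt^{2k+1}$ for the value of $m$ excluded from case (c). This gives \eqref{eq:P0}.
\end{proof}

Two consequences show how strongly the structure depends on the second boundary.

\begin{corollary}\label{cor:uniserial}
Suppose both boundaries are regular, and $d\geq1$. Let $\ell$ be the least positive integer with $[\ell]\,s_{d+\ell-1}=0$. If $d+2\ell\leq n$, then $\R^d_n\cong\W^{d+2\ell}_n$, and otherwise $\R^d_n=0$. In particular, $\W^d_n$ is uniserial and multiplicity-free.
\end{corollary}
\begin{proof}
Here $k\geq n$, so $P_d=1-t^{2\ell}$. Put $e=d+2\ell$. By \eqref{eq:dims}, $\dim\R^d_l=w^e_l$ for all $l\leq n$, so we may assume $e\leq n$. Then $\R^d_e$ is spanned by one vector $v$, which is killed by $\lab(l,e)$ for every $l<e$. Hence $p_ev=v$, and $u\mapsto uv$ defines maps $\W^e_l\to\R^d_l$ that commute with the action of all diagrams.

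These maps send the basis vector $\phi_{a_1}\cdots\phi_{a_m}\Omega$ of $p_{e+m}\W^e_{e+m}$ to $\phi_{a_1}\cdots\phi_{a_m}v$. The latter vectors are linearly independent, since each $\Phi_l$ is bijective on $F$. By the direct sum decomposition in Lemma \ref{lem:split}, the map $\W^e_n\to\R^d_n$ is injective, and so bijective. As $\R^d_n$ is the unique maximal submodule of $\W^d_n$, the last claim follows by downward induction on $d$.
\end{proof}

\begin{corollary}\label{cor:growth}
Suppose the bottom boundary is regular, $A$ is invertible and $k\leq d$. Then, for $1\leq m\leq n-d$,
\begin{align*}
[\W^d_n:\I^{d+m}_n]=\begin{cases}0,&m\leq2k,\\ x,&m=2k+1,\\ (x^2-1)\,x^{m-2k-2},&m\geq2k+2.\end{cases}
\end{align*}
\end{corollary}
\begin{proof}
Let $e\geq d$ and $1\leq r\leq k$, with $e+2r\leq n$. By Lemma \ref{lem:wall}, $\zeta^e_{2r}=-[r]\mu_{k-1}\nu_{e+r-1-k}\neq0$. Hence $P_e=1/(1+t^{2k}\chi)$ for every $e\geq d$, and inverting \eqref{eq:char} gives the coefficients of $1+t^{2k}\chi$.
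\end{proof}

\subsection{Singular top boundary matrix}
For $y\in\kk X$, write $\phi_y=\sum_ay_a\phi_a$ and $\psi_y=\sum_ay_a\psi_a$.

\begin{theorem}\label{thm:singular}
Suppose the bottom boundary is regular. Suppose there are $y,y'\in\kk X$ with $y\tp A=0$ and $Ay'=0$, such that
\begin{align}\label{eq:generic}
Ay,\qquad(A-Z_d)y,\qquad A\tp y',\qquad(A-Z_d)\tp y'
\end{align}
are all nonzero. Then, with $r=\rank A$ and $r'=\rank(A-Z_d)$,
\begin{align}
P_d(t)=\frac{(1-xt)\big(1+(r'-r)t\big)}{1-rt-t^2}.
\end{align}
\end{theorem}
\begin{proof}
We first show by induction that $\phi_y$ is injective on $H_m$, for $m<n-d$. For $m=0$, this holds because $(A-Z_d)y\neq0$. Let $m\geq1$, and suppose $\phi_yv=0$ with $v\in H_m$. By \eqref{eq:rel},
\begin{align*}
(Ay)_b\,v=\lambda_{d+m}\,\phi_b\psi_yv\qquad\text{for all }b\in X.
\end{align*}
Multiplying by $y_b$ and summing gives $\phi_y\psi_yv=0$, as $y\tp Ay=0$. By induction, $\psi_yv=0$. Then $(Ay)_bv=0$ for all $b$, so $v=0$. The same argument on the dual spaces, as in Lemma \ref{lem:inj}, shows that $\psi_{y'}:H_{m+1}\to H_m$ is surjective.

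Now let $2\leq m\leq n-d$, and consider the operator
\begin{align*}
\begin{pmatrix}A&\Phi'_m\\ \Psi'_m&\lambda_{d+m-1}^{-1}\end{pmatrix}\qquad\text{on}\quad(\kk X\otimes H_{m-1})\oplus H_{m-2}.
\end{align*}
By \eqref{eq:PsiPhi}, its Schur complement is $\Psi_m\Phi_m$, so its rank is $h_m+h_{m-2}$. On the other hand, contracting the first block row with $y$ gives $(0\ \ \phi_y)$, and $\phi_y$ is injective. The rank is therefore $h_{m-2}$ plus the rank of the first block column. That column sends $y'\otimes v$ to $(0,\psi_{y'}v)$, and $\psi_{y'}$ is surjective, so its rank is $h_{m-2}+rh_{m-1}$. Hence
\begin{align*}
h_m=rh_{m-1}+h_{m-2}.
\end{align*}
Together with $h_0=1$ and $h_1=r'$, this gives the result.
\end{proof}

\begin{corollary}\label{cor:codim}
Let $\kk$ be algebraically closed, let $x\geq2$, and fix $n$. Theorems \ref{thm:simple} and \ref{thm:singular}, and their reflections, determine the decomposition matrix of $\lab_n(X)$ for all $(\beta,A,D,\Gamma)$ outside a closed subset of codimension at least two. The same holds in the parameter space of the ghost algebra.
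\end{corollary}
\begin{proof}
The top boundary fails to be regular on the zero set of the polynomial
\begin{align*}
\det A\,\prod_{j=1}^{n-1}\big(([j+1]-\tau[j])\det A\big),
\end{align*}
which involves only $\beta$ and $A$. It has no nonconstant factor involving only $\beta$, because $\tau$ is not constant and $[j]$ and $[j+1]$ have no common zero. It therefore has no factor in common with the corresponding polynomial in $\beta$ and $D$. Thus the parameters for which neither boundary is regular have codimension at least two.

Suppose the bottom boundary is regular. Theorem \ref{thm:simple} applies off the irreducible hypersurface $\det A=0$. On the open part of this hypersurface where $A$ has rank $x-1$, the adjugate of $A$ is a nonzero multiple of $y'y\tp$, so the non-vanishing of \eqref{eq:generic} is an open condition. It holds for all $d$ when $\Gamma=0$ and $A$ is a nilpotent Jordan block. Hence it fails only on a proper closed subset of the hypersurface. All of these observations remain valid for matrices of the form \eqref{eq:ghostparams}.
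\end{proof}

\section{Ghost algebra}\label{s:ghost}
In this section, we record the results for $\Gh_n$. Here $x=2$, so $\chi_1=2$ and $\chi_l=3\cdot2^{l-2}$ for $l\geq2$. From \eqref{eq:ghostparams},
\begin{align}
\tau=\frac{2\alpha_3^2-\alpha_1^2-\alpha_2^2}{\alpha_3^2-\alpha_1\alpha_2},\qquad\sigma=\frac{2\delta_3^2-\delta_1^2-\delta_2^2}{\delta_3^2-\delta_1\delta_2}.
\end{align}
Put $\Delta=\det A\det D=(\alpha_3^2-\alpha_1\alpha_2)(\delta_3^2-\delta_1\delta_2)$ and
\begin{align*}
\Sigma=2\alpha_3\delta_3(\gamma_3^2+\gamma_{12}^2)-2\gamma_3\gamma_{12}\big(\alpha_3(\delta_1+\delta_2)+\delta_3(\alpha_1+\alpha_2)\big).
\end{align*}
Multiplying out the $2\times2$ matrices gives
\begin{align}
\Delta\,\kappa_0&=\Sigma+\gamma_3^2(\alpha_1\delta_1+\alpha_2\delta_2)+\gamma_{12}^2(\alpha_1\delta_2+\alpha_2\delta_1),\\
\Delta\tr K_0&=\Sigma+\gamma_3^2(\alpha_1\delta_2+\alpha_2\delta_1)+\gamma_{12}^2(\alpha_1\delta_1+\alpha_2\delta_2),\\
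\Delta\det K_0&=(\gamma_3^2-\gamma_{12}^2)^2.
\end{align}
Substituting these into Theorems \ref{thm:det} and \ref{thm:ss} gives the Gram determinants and the semisimplicity criterion of $\Gh_n$ in terms of its nine defining parameters.

We conclude with the two families of decomposition numbers that grow exponentially. For comparison, those of the TL and blob algebras over $\mathbb{C}$ are at most one \cite{RSA,MartinWoodcock}.

\begin{corollary}
Suppose the bottom boundary of $\Gh_n$ is regular.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha_3^2\neq\alpha_1\alpha_2$, and $k$ is the least positive integer with $[k+1]=\tau[k]$, then for $d\geq k$,
\begin{align*}
\sum_{m=0}^{n-d}[\W^d_n:\I^{d+m}_n]\,t^m\equiv1+t^{2k}\big(2t+3t^2+6t^3+12t^4+\cdots\big)\pmod{t^{n-d+1}}.
\end{align*}
\item If $\alpha_3^2=\alpha_1\alpha_2$ and $\alpha_1\neq\alpha_2$, then for $d\geq1$, the ranks $h_m$ are the Fibonacci numbers $1,1,2,3,5,\dots$, and
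\begin{align*}
\sum_{m=0}^{n-d}[\W^d_n:\I^{d+m}_n]\,t^m\equiv\frac{1-t-t^2}{1-2t}=1+t+t^2+2t^3+4t^4+\cdots\pmod{t^{n-d+1}}.
\end{align*}
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is Corollary \ref{cor:growth}. In (ii), $A$ has rank one and is not symmetric, so its left and right kernels are distinct lines. Theorem \ref{thm:singular} therefore applies for every $d\geq1$, with $r=r'=1$, and we invert \eqref{eq:char}.
\end{proof}

\appendix
\section{Recurrence identities}\label{app:ids}
Every solution of $y_{r+1}=\beta y_r-y_{r-1}$ satisfies
\begin{align}\label{eq:shift}
y_{e+r}=[r+1]y_e-[r]y_{e-1},\qquad y_{e-r}=[r+1]y_e-[r]y_{e+1},
\end{align}
as both sides of each formula solve the recurrence in $r$, and agree at $r=0$ and $r=-1$. In particular, $\mu_r=[r+1]-\tau[r]$.

\begin{lemma}
For all $e\in\mathbb Z$ and $r\geq0$,
\begin{align}
s_e+s_{e+2}+\dots+s_{e+2r-2}&=[r]\,s_{e+r-1},\label{eq:id1}\\
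\nu_{e-1}+[r]\,s_{e+r-1}&=\mu_r\,\nu_{e+r-1}.\label{eq:id2}
\end{align}
\end{lemma}
\begin{proof}
The sequence $s_r$ solves the recurrence, so \eqref{eq:shift} gives $s_{c+i}+s_{c-i}=([i+1]-[i-1])s_c$. Taking $c=e+r-1$ and pairing the terms of the sum from its two ends, the sum telescopes to \eqref{eq:id1}. By \eqref{eq:shift}, $\nu_{e-1}=[r+1]\nu_{e+r-1}-[r]\nu_{e+r}$. Adding $[r](\nu_{e+r}-\tau\nu_{e+r-1})$ gives \eqref{eq:id2}.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $k$ be the least positive integer with $\mu_k=0$. Then $s_e=-\mu_{k-1}\nu_{e-k}$ for all $e$, and $[i]\neq0$ for $1\leq i\leq k$.
\end{lemma}
\begin{proof}
By the recurrences, $\mu_i\nu_{e-i+1}-\mu_{i-1}\nu_{e-i}$ is independent of $i$. Comparing $i=0$ with $i=k$ gives the first claim. If $[i]=0$ with $1\leq i\leq k$, then $[i+1]\neq0$, and \eqref{eq:shift} gives $0=\mu_k=[i+1]\mu_{k-i}$. This contradicts the choice of $k$, since $\mu_0=1$.
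\end{proof}

\begin{thebibliography}{99}
\bibitem{Ghost}
M. Nurcombe.
\textit{The ghost algebra and the dilute ghost algebra},
J. Stat. Mech. (2024) 023102,
\textsf{arXiv:2308.11966}.

\bibitem{Pres}
M. Nurcombe.
\textit{Presentations for the ghost algebra and the label algebra}
(2024), \textsf{arXiv:2410.21734}.

\bibitem{Westbury}
B. Westbury.
\textit{The representation theory of the Temperley-Lieb algebras},
Math. Z. \textbf{219} (1995) 539--565.

\bibitem{RSA}
D. Ridout and Y. Saint-Aubin.
\textit{Standard modules, induction and the Temperley-Lieb algebra},
Adv. Theor. Math. Phys. \textbf{18} (2014) 957--1041,
\textsf{arXiv:1204.4505}.

\bibitem{MartinSaleur}
P. Martin and H. Saleur.
\textit{The blob algebra and the periodic Temperley-Lieb algebra},
Lett. Math. Phys. \textbf{30} (1994) 189--206,
\textsf{arXiv:hep-th/9302094}.

\bibitem{MartinWoodcock}
P. Martin and D. Woodcock.
\textit{On the structure of the blob algebra},
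J. Algebra \textbf{225} (2000) 957--988.

\bibitem{dGN}
J. de Gier and A. Nichols.
\textit{The two-boundary Temperley-Lieb algebra},
J. Algebra \textbf{321} (2009) 1132--1167,
\textsf{arXiv:math/0703338}.

\bibitem{KMP}
O. King, P. Martin and A. Parker.
\textit{Decomposition matrices and blocks for the symplectic blob algebra over the complex field}
(2016), \textsf{arXiv:1611.06968}.

\bibitem{Orientifold}
C. Bowman, Z. Daugherty, M. De Visscher, R. Muth and L. Poulain d'Andecy.
\textit{The orientifold Temperley--Lieb algebra}
(2026), \textsf{arXiv:2601.04012}.

\bibitem{Thesis}
M. Nurcombe.
\textit{Algebraic aspects of lattice models},
PhD thesis, University of Queensland (2024).

\bibitem{Wenzl}
H. Wenzl.
\textit{On sequences of projections},
C. R. Math. Rep. Acad. Sci. Canada \textbf{9} (1987) 5--9.

\bibitem{HN}
E. Habbestad and S. Neshveyev.
\textit{Subproduct systems with quantum group symmetry}
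(2021), \textsf{arXiv:2111.10911}.

\bibitem{DuRui}
J. Du and H. Rui.
\textit{Based algebras and standard bases for quasi-hereditary algebras},
Trans. Amer. Math. Soc. \textbf{350} (1998) 3207--3235.

\bibitem{GL}
J. Graham and G. Lehrer.
\textit{Cellular algebras},
Invent. Math. \textbf{123} (1996) 1--34.
\end{thebibliography}
\end{document}
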